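\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Treewidth of $n$-Vertex Planar Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{treewidth, planar graphs, radius}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
The treewidth of a planar graph on $n$ vertices is $O(\sqrt n)$, and the constant hidden in this bound appears in the exponent of many exact algorithms. This paper is about that constant.

Fomin and Thilikos~[JGT 2006] obtained the upper bound $3.182\sqrt n$, and a construction of Djidjev from 1982 gives a lower bound of about $1.555\sqrt n$. We improve both. Every $n$-vertex planar graph has treewidth at most $\sqrt{6n}+5<2.45\sqrt n+5$, and some have treewidth greater than $2\sqrt n-4$. We do not determine the optimal constant.

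We also show that the maximum treewidth of a planar graph of \emph{radius} $r$ is exactly $3r$. This answers a question recently raised by Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson.
\end{abstract}

\section{Introduction}

We ask how large the treewidth of a planar graph on $n$ vertices can be. The separator theorem of Lipton and Tarjan~\cite{LT} implies that the answer is $O(\sqrt n)$, and square grids show that this order is correct. Alon, Seymour and Thomas~\cite{AST} reduced the size of the separator to $\sqrt{4.5n}$. Building on their proof, Fomin and Thilikos~\cite{FT} bounded the branchwidth by $\sqrt{4.5n}$. Passing from branchwidth to treewidth loses a factor of $3/2$, which gives their bound of $3.182\sqrt n$. As far as we know, no smaller constant has been published since. In the other direction, Djidjev~\cite{Djidjev} found planar graphs in which every balanced separator has at least about $1.555\sqrt n$ vertices, so their treewidth is at least that large.

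A direct way to decompose a planar graph is to use a spanning tree together with the complementary spanning tree of the dual graph. One of the two trees is chosen shallow, and the other one indexes the bags, each of which consists of three paths to the root. In this way Robertson and Seymour~\cite{RS} bounded the treewidth of planar graphs of radius $r$ by $3r+1$. Pyzik~\cite{Pyzik} applied the method to planarizations of convex drawings. He split every crossing so that a bag still needs only three paths, and obtained the optimal multiplicative constant for outer min-$k$-planar graphs. For general planar graphs, combining the method with the removal of breadth-first layers gives the bound $2\sqrt{3n}\approx3.46\sqrt n$; see~\cite{DMW}.

\subparagraph*{Our contribution.}
We construct planar graphs with treewidth greater than $2\sqrt n-4$; see \cref{sec:lower}. They are discrete versions of the Calabi--Croke sphere~\cite{Croke}.

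Our main result is the upper bound $\sqrt{6n}+5$; see \cref{sec:upper}. Following the approach in~\cite{Pyzik}, we work with treewidth directly and split everything of high degree, so that each bag contains three short paths. We apply this to the part of the graph between two breadth-first layers of size at most $\lambda$. The new point is that both layers together add only $\lambda$ vertices to a bag, rather than $2\lambda$. The gap between $2$ and $\sqrt6$ remains open.

The authors of~\cite{CCJPRR} describe it as open since~\cite{RS} whether planar graphs of radius $r$ have treewidth at most $(3-\varepsilon)r+O(1)$ for some $\varepsilon>0$. They do not, and the exact maximum is $3r$; see \cref{sec:radius}. The proof is short. Up to an additive constant, the answer can also be read off the $k$-outerplanar graphs of Kammer and Tholey~\cite{KT}.

\subparagraph*{Related results.}
Choosing small layers to cut at goes back to~\cite{LT,Djidjev}. The results closest to our main lemma concern plane graphs whose faces have size at most $k$ and whose vertices are within distance $d$ of a fixed face. Gu and Tamaki~\cite{GT} studied the branchwidth in this setting. Cames van Batenburg et al.~\cite{CCJPRR} found tree decompositions of width at most $\max\{3d+k+5,\,2d+2k+1\}$ in which every face lies in a bag. From their construction we borrow the idea of accumulating the vertices of the fixed face towards the root. In our setting the large faces other than the fixed one have few vertices \emph{in total}, and this lets us avoid the term $2d+2k$.

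\section{Preliminaries}

For a set $U$ of vertices of a graph $G$, we write $G[U]$ for the subgraph induced by $U$, and $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. The \emph{radius} of a connected graph is the least $r$ such that some vertex is within distance $r$ of all others. Plane graphs are drawn on the sphere, and faces are open sets. Parallel edges do not affect treewidth; we allow them in \cref{sec:lower}, where two parallel edges count as a cycle.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree. The two ends of every edge must share a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree decomposition with all bags of size at most $w+1$.

A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a set meeting all of its members.

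\begin{theorem}[Seymour and Thomas~\cite{ST}]\label{thm:bramble}
If $G$ has a bramble of order at least $w+1$, then $\tw(G)\ge w$.
\end{theorem}

We also need the following variant, known as a \emph{haven}.

\begin{lemma}[Seymour and Thomas~\cite{ST}]\label{lem:haven}
Suppose that every $S\subseteq V(G)$ with $|S|\le w$ is assigned a component $\beta(S)$ of $G-S$, so that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$. Then $\tw(G)\ge w$.
\end{lemma}

\begin{proof}
Suppose that $G$ has a tree decomposition with bags of size at most $w$. For a node $x$, the bags meeting $\beta(B_x)$ all lie in one branch at $x$. Let $x$ point to its neighbor in that branch. Some two adjacent nodes $x,y$ point to each other. Then $B_x\cap B_y$ separates $\beta(B_x)$ from $\beta(B_y)$, although both are contained in $\beta(B_x\cap B_y)$.
\end{proof}

Decompositions are combined in the usual way.

\begin{observation}\label{obs:glue}
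Let $G=G_1\cup G_2$. If each $G_i$ has a tree decomposition with a bag containing $V(G_1)\cap V(G_2)$, then joining these two bags by an edge gives a tree decomposition of $G$.
\end{observation}

\section{Lower bound on the treewidth of planar graphs}\label{sec:lower}

In this section, we raise the constant in the lower bound from $1.555$ to $2$. We first describe the graphs.

The \emph{triangular grid} of side $a$ has as vertices the triples of non-negative integers with sum $a$. Two triples are adjacent if their difference is a permutation of $(1,-1,0)$. For $a\ge2$, draw a copy of this grid on each of two equilateral triangles of side $a$, and glue the triangles along their boundaries. This gives a sphere $\Sigma$ with three \emph{tips}, the former corners of the triangles. Let $G_a$ be the resulting plane graph with the three vertices at the tips deleted. It has
\[(a+1)(a+2)-3a-3=a^2-1\]
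vertices. Each tip lies in its own face, which is bounded by two parallel edges. All other faces are triangles.

To measure lengths in $G_a$, we unfold $\Sigma$ into the plane, as is customary for this surface; see for example~\cite{Balacheff}. Let $\omega=e^{2\pi i/3}$, and view $\Z[\omega]$ as the infinite triangular lattice. The graph distance from $0$ to $x+y\omega$ is the norm
\[\|x+y\omega\|=\max\{|x|,|y|,|x-y|\},\]
which is invariant under multiplication by $\omega$. The sphere $\Sigma$ is the quotient of $\mathbb C$ by the group generated by the $120^\circ$ rotations about the points of $a\Z[\omega]$. These points are the preimages of the tips, and away from them the projection is a covering map. Walks in $G_a$ lift to walks in the lattice. Consider a closed curve bounding a disc that contains exactly one tip. The two ends of its lift differ by a rotation through $\pm120^\circ$ about a preimage of that tip, where the sign is given by the orientation of the curve.

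A \emph{theta graph} consists of three internally disjoint paths with the same two ends.

\begin{lemma}\label{lem:theta}
If $\Theta$ is a theta graph in $G_a$ with one tip in each of its three faces, then $\Theta$ has at least $2a-1$ vertices.
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ be the three paths, directed from a common end. Lift them so that they start at the same lattice point $z_0$, and let $z_1,z_2,z_3$ be the other ends of the lifts. The closed curves $P_1^{-1}P_2$ and $P_1^{-1}P_3$ bound the two faces incident to $P_1$, with opposite orientations. After possibly exchanging $P_2$ and $P_3$, we therefore have
\[z_2=c+\omega(z_1-c)\qquad\text{and}\qquad z_3=c'+\omega^2(z_1-c'),\]
where $c,c'\in a\Z[\omega]$ are preimages of different tips. In particular, $c\ne c'$. As $1+\omega+\omega^2=0$,
\[(z_1-z_0)+\omega(z_2-z_0)+\omega^2(z_3-z_0)=\omega(1-\omega)(c-c').\]
The right-hand side equals $a\gamma$ for some $\gamma\in\Z[\omega]$ with $|\gamma|\ge\sqrt3$, so its norm is at least $2a$. The norm of the left-hand side is at most $|E(P_1)|+|E(P_2)|+|E(P_3)|$. Thus $\Theta$ has at least $2a$ edges, and it has one vertex fewer than it has edges.
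\end{proof}

\begin{lemma}\label{lem:major}
Every $2$-connected subgraph $K$ of $G_a$ with at most $2a-2$ vertices has a face containing at least two tips.
\end{lemma}

\begin{proof}
Suppose that the tips lie in three different faces of $K$. Start with the cycle bounding the face of the first tip, and build $K$ by adding ears one at a time. At some step, an ear separates the second tip from the third. The face split by this ear is bounded by a cycle and does not contain the first tip. This cycle and the ear form a theta graph that contradicts \cref{lem:theta}.
\end{proof}

We denote the face given by \cref{lem:major} by $M(K)$. The \emph{large side} of a cycle is the side containing at least two tips. A face of a subgraph of $G_a$ is \emph{central} if it lies on the large side of every cycle of that subgraph.

\begin{lemma}\label{lem:central}
If $S\subseteq V(G_a)$ and $|S|\le2a-2$, then $G_a[S]$ has exactly one central face.
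\end{lemma}

\begin{proof}
Any two faces are separated by a cycle, so at most one is central. If $G_a[S]$ has no cycle, then its only face is central. Otherwise, consider the blocks of $G_a[S]$ that contain a cycle. It suffices to find a face of $G_a[S]$ contained in $M(K)$ for every such block $K$.

Choose $K$ so that $M(K)$ is minimal under inclusion. Let $e$ be an edge on the boundary of $M(K)$, and let $F$ be the face of $G_a[S]$ that is incident to $e$ and contained in $M(K)$. Let $K'$ be another block with a cycle. The two blocks share at most one vertex. Apart from that vertex, $K$ lies in a single face $F'$ of $K'$, and $K'$ lies in a single face $F''$ of $K$. Every face of $K'$ other than $F'$ is a proper subset of $F''$. If $M(K')\ne F'$, then $F''$ contains two tips, and so $M(K')\subsetneq F''=M(K)$. This contradicts the choice of $K$. Hence $M(K')=F'$. This face contains the interior of $e$, and therefore it contains $F$.
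\end{proof}

\begin{theorem}\label{thm:lower}
For every $a\ge2$, $\tw(G_a)\ge2a-2$. Consequently, for every $n\ge3$, some $n$-vertex planar graph has treewidth greater than $2\sqrt n-4$.
\end{theorem}

\begin{proof}
Let $|S|\le2a-2$, and let $F$ be the central face of $G_a[S]$. If $F$ contained no vertex of $G_a$, then it would be a face of $G_a$, because $G_a[S]$ is induced. But a face of $G_a$ is bounded by a cycle and contains at most one tip, so it is not central. Thus the set $\beta(S)$ of vertices in $F$ is non-empty.

Every edge of $G_a$ that meets $F$ has an end in $\beta(S)$, and any two vertices on a common face of $G_a$ are adjacent. So a curve in $F$ between two vertices can be replaced by a walk in $\beta(S)$. It follows that $\beta(S)$ is a component of $G_a-S$.

If $S\subseteq S'$, then the face of $G_a[S]$ containing the central face of $G_a[S']$ is itself central. Hence $\beta(S')\subseteq\beta(S)$, and \cref{lem:haven} gives $\tw(G_a)\ge2a-2$.

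For the second statement, take $a=\lfloor\sqrt{n+1}\rfloor$ and add isolated vertices to $G_a$.
\end{proof}

\section{Upper bound on the treewidth of planar graphs}\label{sec:upper}

In this section, we reduce the upper bound from $3.182\sqrt n$ to $\sqrt{6n}+5$. We start with some notation for the decomposition given by a spanning tree.

Let $H$ be a plane graph, and let $T$ be a spanning tree of $H$ with root $\rho$ and at least two edges. Cutting the sphere along $T$ gives a disc, which we treat as a convex polygon. A vertex $v$ of $H$ splits into $\deg_T(v)$ \emph{corners} of this polygon. In particular, a leaf of $T$ has a single corner. The edges outside $T$ become pairwise non-crossing \emph{chords}. For a corner $c$ of a vertex $v$, let $P(c)$ be the vertex set of the path in $T$ from $v$ to $\rho$, without $\rho$ itself. The \emph{dual tree} of a triangulation of the polygon has the triangles as its nodes, with two triangles adjacent when they share a side.

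\begin{lemma}[Folklore]\label{lem:cotree}
Take a triangulation of the polygon that contains all chords, and assign the bag $P(u)\cup P(v)\cup P(w)$ to each triangle $uvw$. These bags, indexed by the dual tree, form a tree decomposition of $H-\rho$.
\end{lemma}

\begin{proof}
The two ends of an edge of $T-\rho$ lie in some set $P(c)$. Every other edge of $H-\rho$ is a side of a triangle. A vertex $x\ne\rho$ belongs to $P(c)$ exactly when $c$ is a corner of $x$ or of a descendant of $x$. These corners are consecutive on the polygon. The triangles at a single corner form a path in the dual tree, and the paths of two consecutive corners share a triangle. So the bags containing $x$ form a subtree.
\end{proof}

The next statement is a form of the cycle lemma~\cite{DM}. It tells us where to root the dual tree.

\begin{lemma}\label{lem:cycle}
Let $A$ and $B$ be sets of corners of a polygon, with $|A|,|B|\le\lambda$. The corners can be numbered $1,\dots,m$ in cyclic order so that, for every corner $u$,
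\[|\{c\in B:c<u\}|+|\{c\in A:c\ge u\}|\le\lambda.\]
\end{lemma}

\begin{proof}
Give each corner of $A$ one red token and each corner of $B$ one blue token. Add further tokens arbitrarily until there are exactly $\lambda$ of each color. Walk once around the polygon, keeping track of the number of blue tokens seen minus the number of red tokens seen. Start the numbering just after a corner where this difference is largest. Then every initial segment has at most as many blue tokens as red ones. So the blue tokens before $u$ and the red tokens from $u$ onwards number at most $\lambda$ together.
\end{proof}

We now add two sets of size $\lambda$ to the decomposition of \cref{lem:cotree}, at a total cost of $\lambda$. In the application, $\rho$ stands for the layers above the part being decomposed, and $X$ stands for the components below it.

\begin{lemma}\label{lem:main}
Let $H$ be a planar graph and let $X\subseteq V(H)$ be an independent set. Let $T$ be a spanning tree of $H-X$ with root $\rho$, at least two edges, and all depths at most $d$. Suppose that every vertex of $N(X)$ is a leaf of $T$ other than $\rho$, and that $|N(X)|\le\lambda$. Let $A\subseteq V(T)\setminus\{\rho\}$ with $|A|\le\lambda$. Then $H-X-\rho$ has a tree decomposition with bags of size at most $\lambda+3d$, in which $A$ is contained in a bag and $N(x)$ is contained in a bag for every $x\in X$.
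\end{lemma}

\begin{proof}
Draw $H$ on the sphere and cut along $T$. We identify each vertex of $B=N(X)$ with its only corner, and we mark one corner of each vertex of $A$. Number the corners $1,\dots,m$ by applying \cref{lem:cycle} to the marked corners and to $B$.

Each $x\in X$, together with its edges, is a star drawn inside the disc. These stars cross neither each other nor the chords of $H-X$. Hence, in the convex polygon, the convex hulls of the sets $N(x)$ have disjoint interiors, and no two of these hulls and chords cross. If $N(x)$ consists of the corners $b_1<\dots<b_s$ with $s\ge3$, we split its hull into the \emph{fan} of triangles
\[\Delta_j(x)=b_jb_{j+1}b_s,\qquad j=1,\dots,s-2.\]
If $s=2$, we add the segment $b_1b_2$. We extend all fans, segments and chords to a triangulation of the polygon. A triangle belongs to at most one fan.

Root the dual tree at the triangle containing the side between corners $1$ and $m$. Define the \emph{span} of a triangle with corners $u<v<w$ to be the interval $[u,w]$. If this triangle is not the root, then its parent lies across the side $uw$, so the span of the parent contains $[u,w]$. We fill the bag of the triangle according to three rules.
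\begin{enumerate}
\item We add $P(u)\cup P(v)\cup P(w)$.
\item We add every vertex of $A$ whose marked corner lies in $[u,w]$.
\item If the triangle is $\Delta_j(x)$, where $N(x)=\{b_1<\dots<b_s\}$, we add $b_1,\dots,b_{j-1}$.
\end{enumerate}

By \cref{lem:cotree}, rule~1 alone gives a tree decomposition of $H-X-\rho$. We check that the other two rules keep the bags of each vertex connected. The triangles that receive a given vertex of $A$ by rule~2 are closed under taking parents, so they form a subtree. This subtree includes the triangles at the marked corner, which contain the vertex already by rule~1. For a fixed $x$, rule~3 adds $b_i$ to the triangles $\Delta_{i+1}(x),\dots,\Delta_{s-2}(x)$. They form a path attached to $\Delta_i(x)$, which has $b_i$ as a corner. So we still have a tree decomposition.

The root has span $[1,m]$, so its bag contains $A$. If $|N(x)|=s\ge3$, then the bag of $\Delta_{s-2}(x)$ contains $N(x)$. If $|N(x)|\le2$, then $N(x)$ is contained in a bag by rule~1.

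It remains to bound the size of the bag of a triangle with corners $u<v<w$. Rule~1 adds at most $3d$ vertices. Rule~2 adds only vertices whose marked corner is at least $u$. Rule~3 adds only vertices of $B$ whose corner is smaller than $b_j=u$. By the choice of the numbering, rules~2 and~3 together add at most $\lambda$ vertices.
\end{proof}

Let $G$ be a connected graph with a fixed vertex $v_0$. The \emph{layer} $L_i$ is the set of vertices at distance $i$ from $v_0$. We write $L_{>i}$ for the union of all later layers, and use $L_{<i}$ and $L_{\le i}$ similarly. For an integer $\lambda\ge0$, let $h(\lambda)$ be the number of layers with more than $\lambda$ vertices.

\begin{lemma}\label{lem:layers}
If $G$ is a connected planar graph and $\lambda\ge1$, then $\tw(G)\le\lambda+3h(\lambda)+5$.
\end{lemma}

\begin{proof}
Call a layer \emph{thin} if it has at most $\lambda$ vertices. The layer $L_0$ and all empty layers are thin. Put $d=h(\lambda)+2$. We prove the following statement by induction on $|C|$.
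\begin{quote}
If $L_i$ is thin and $C$ is the vertex set of a component of $G[L_{>i}]$, then $G[C\cup N(C)]$ has a tree decomposition with bags of size at most $\lambda+3d$, one of which contains $N(C)$.
\end{quote}

Let $A=N(C)$, which is a subset of $L_i$. Let $j>i$ be the smallest index such that $L_j$ is thin. Then $j-i+1\le d$. We form a planar graph $H$ as follows. Contract the connected set $L_{<i}$ to a vertex $\rho$; if $i=0$, add instead a new vertex $\rho$ adjacent to $v_0$. Delete all vertices outside $\{\rho\}\cup A\cup C$. Finally, contract each component of $G[C\cap L_{>j}]$ to a vertex, and let $X$ be the set of these vertices.

The set $X$ is independent, and $N(X)\subseteq L_j$. Join every vertex of $A$ to $\rho$. Join every vertex of $C\cap L_{\le j}$ to one of its neighbors in the previous layer; this neighbor lies in $A\cup C$. We obtain a spanning tree of $H-X$ with depths at most $d$, in which the vertices of $C\cap L_j$ are leaves. It has at least two edges, since $A$ and $C\cap L_{i+1}$ are non-empty. Both $A$ and $N(X)$ are contained in thin layers, so \cref{lem:main} applies.

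We get a tree decomposition of $G[A\cup(C\cap L_{\le j})]$ with bags of size at most $\lambda+3d$. One bag contains $A$, and for every component $C'$ of $G[C\cap L_{>j}]$ some bag contains $N(C')$. Each such $C'$ is a component of $G[L_{>j}]$ and is smaller than $C$. The induction hypothesis and \cref{obs:glue} now prove the statement.

Apply the statement to the components of $G-v_0$, and glue the resulting decompositions at $v_0$. This gives $\tw(G)\le\lambda+3d-1$.
\end{proof}

The main theorem follows by using \cref{lem:layers} for all values of $\lambda$ at once.

\begin{theorem}\label{thm:upper}
Every planar graph $G$ on $n$ vertices satisfies $\tw(G)\le\sqrt{6n}+5$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and that $w=\tw(G)-5$ is positive. By \cref{lem:layers}, we have $3h(\lambda)\ge w-\lambda$ for every $\lambda\ge1$. This also holds for $\lambda=0$, because $|L_0|=1$ implies $h(0)\ge h(1)+1$. A layer $L_i$ is counted by $h(\lambda)$ for exactly $|L_i|$ values of $\lambda\ge0$. Therefore
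\[n=\sum_{\lambda\ge0}h(\lambda)\ge\sum_{\lambda=0}^{w-1}\frac{w-\lambda}{3}=\frac{w(w+1)}{6},\]
and so $w\le\sqrt{6n}$.
\end{proof}

Given a planar embedding, all steps of the proof can be carried out in polynomial time. For sparse graphs, duality gives a better bound.

\begin{corollary}
Every planar graph with $m$ edges has treewidth at most $\sqrt{3m}+8$.
\end{corollary}

\begin{proof}
We may assume that the graph is connected and that $m\ge1$. By Euler's formula, the graph or its dual has at most $m/2+1$ vertices. The treewidths of a plane graph and its dual differ by at most one~\cite{BMT}. So \cref{thm:upper} gives the bound $\sqrt{3m+6}+6\le\sqrt{3m}+8$.
\end{proof}

\section{The treewidth of planar graphs of bounded radius}\label{sec:radius}

We now show that the three paths in \cref{lem:cotree} cannot be avoided. The $i$-th \emph{side} of the triangular grid consists of the vertices whose $i$-th coordinate is zero. A \emph{Y-set} is a connected set of vertices meeting all three sides. We use the theorem that the game of Y has exactly one winner.

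\begin{lemma}[Folklore; see~\cite{KP}]\label{lem:Y}
In every partition of the vertices of a triangular grid into two parts, exactly one part contains a Y-set.
\end{lemma}

\begin{theorem}\label{thm:radius}
For every $r\ge1$, the maximum treewidth of a planar graph of radius at most $r$ is $3r$.
\end{theorem}

\begin{proof}
The upper bound is known; see~\cite{RS,DMW}. It follows by applying \cref{lem:cotree} to a breadth-first tree of depth at most $r$ and adding the root to every bag.

For the lower bound, take the triangular grid of side $a=3r-1$, and add a vertex $\rho$ adjacent to all vertices on its three sides. This graph is planar. Every grid vertex has a coordinate that is at most $r-1$, so it is within distance $r$ of $\rho$.

By \cref{lem:Y}, any two Y-sets intersect. Every Y-set also contains a neighbor of $\rho$. Hence the Y-sets together with $\{\rho\}$ form a bramble. Let $S$ be a set meeting all of its members. Then $\rho\in S$. The grid vertices outside $S$ contain no Y-set, so $S$ contains one by \cref{lem:Y}.

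This Y-set contains a vertex $(x_1,x_2,x_3)$ and three paths, possibly trivial, that join it to the three sides and are otherwise disjoint. The path to the $i$-th side has at least $x_i$ edges, so the Y-set has at least $a+1$ vertices. Thus $|S|\ge a+2=3r+1$, and \cref{thm:bramble} shows that the treewidth is at least $3r$.
\end{proof}

With $v_0=\rho$, the graph in this proof has $h(1)\le r$. So \cref{thm:radius} also shows that the coefficient $3$ in \cref{lem:layers} is optimal.

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. Planar separators. \emph{SIAM J. Discrete Math.}, 7(2):184--193, 1994.

\bibitem{Balacheff} F.~Balacheff. A local optimal diastolic inequality on the two-sphere. \emph{J. Topol. Anal.}, 2(1):109--121, 2010.

\bibitem{BMT} V.~Bouchitt\'e, F.~Mazoit, and I.~Todinca. Chordal embeddings of planar graphs. \emph{Discrete Math.}, 273:85--102, 2003.

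\bibitem{CCJPRR} W.~Cames van Batenburg, Q.~Claus, G.~Joret, R.~Petit, J.-F.~Raymond, and E.~Robinson. An improved bound on the treewidth of planar graphs excluding a grid minor. arXiv:2609.15596, 2026.

\bibitem{Croke} C.~B.~Croke. Area and the length of the shortest closed geodesic. \emph{J. Differential Geom.}, 27(1):1--21, 1988.

\bibitem{Djidjev} H.~N.~Djidjev. On the problem of partitioning planar graphs. \emph{SIAM J. Algebraic Discrete Methods}, 3(2):229--240, 1982.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B}, 127:111--147, 2017.

\bibitem{DM} A.~Dvoretzky and T.~Motzkin. A problem of arrangements. \emph{Duke Math. J.}, 14(2):305--313, 1947.

\bibitem{FT} F.~V.~Fomin and D.~M.~Thilikos. New upper bounds on the decomposability of planar graphs. \emph{J. Graph Theory}, 51(1):53--81, 2006.

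\bibitem{GT} Q.-P.~Gu and H.~Tamaki. Improved bounds on the planar branchwidth with respect to the largest grid minor size. \emph{Algorithmica}, 64(3):416--453, 2012.

\bibitem{KT} F.~Kammer and T.~Tholey. A lower bound for the treewidth of $k$-outerplanar graphs. Technical report, Universit\"at Augsburg, 2009.

\bibitem{KP} A.~R.~Karlin and Y.~Peres. \emph{Game Theory, Alive}. American Mathematical Society, 2017.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{Pyzik} R.~Pyzik. Treewidth of outer $k$-planar graphs. In \emph{GD 2025}, volume 357 of LIPIcs, 2025. arXiv:2506.08151.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. III. Planar tree-width. \emph{J. Combin. Theory Ser. B}, 36(1):49--64, 1984.

\bibitem{ST} P.~D.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B}, 58(1):22--33, 1993.

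\end{thebibliography}

\end{document}
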